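# The Diekmann–Kaper uniqueness theorem under a sharp Lipschitz condition alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that semi-wavefronts of a monostable, possibly non-monotone, convolution equation are unique up to translation under a Lipschitz condition and differentiability at zero. This removes the Hölder condition, the extra conditions on the kernel and the a priori decay assumption from the theorems of Aguerrea, Gomez and Trofimchuk. All critical cases are included. For the Diekmann–Kaper equation, our bound on the Lipschitz constant is optimal for every kernel. We also construct a unimodal monostable equation, with Lipschitz constant arbitrarily close to $g'(0)$, that has two wavefronts with the same limits.

## 1. Introduction

Let $(X,\mu)$ be a finite measure space. Let $K:\mathbb R\times X\to[0,\infty)$ and $g:[0,\infty)\times X\to[0,\infty)$ be measurable, with $g(0,\tau)=0$. We study

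$$
\varphi(t)=T\varphi(t):=\int_X d\mu(\tau)\int_{\mathbb R}K(s,\tau)\,g(\varphi(t-s),\tau)\,ds. \tag{1}
$$

A *semi-wavefront* is a bounded continuous solution $\varphi\ge0$ with $\varphi\not\equiv0$ and $\varphi(-\infty)=0$. Uniqueness always means uniqueness up to translation. Our standing assumption for (1) is:

**(H)** The derivative $p(\tau)=g'(0+,\tau)$ exists, and $|g(u,\tau)-g(v,\tau)|\le\ell(\tau)|u-v|$ with $\ell$ measurable. The kernels

$$
N(s)=\int_XK(s,\tau)p(\tau)\,d\mu,\qquad L(s)=\int_XK(s,\tau)\ell(\tau)\,d\mu
$$

satisfy $1<\int N\le\int L<\infty$.

We write $\hat Q(z)=\int_{\mathbb R} Q(s)e^{-zs}ds$. We denote by $\lambda$ the least positive root of $\hat N=1$, when there is one.

### Previous results

Diekmann and Kaper [9] proved uniqueness of non-critical waves when $X$ is a point and $\ell=p$. Carr and Chmaj [6] treated the critical wave of the nonlocal KPP equation with a compactly supported kernel.

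The best results we know for the general equation (1) are those of Aguerrea, Gomez and Trofimchuk [1]. Their Theorem 3 gives uniqueness when $\ell=p$ and the following also hold:

- **(a)** $|g(u,\tau)/u-p(\tau)|\le C(\tau)u^\alpha$ near $0$, with an integrability condition on $C$;
- **(b)** $\hat N(\gamma_K-)\ne1$, where $\gamma_K$ is the right abscissa of convergence of $\hat N$;
- **(c)** the solutions obey a priori pointwise exponential bounds.

Their Theorem 4 allows $\ell\ne p$ if $\hat L(m)\le1$ for some $m>0$. It requires a stronger form of (a), pointwise exponential bounds on $K$, and convergence of $\hat L$ beyond $m$. Related non-monotone models are treated in [2, 10].

Two later papers go further for particular equations.

- Finkelshtein, Kondratiev and Tkachov [12] point out that [1] leaves the case $\lambda=\gamma_K$ open. They settle it for monotone fronts of a Fisher–KPP equation with quadratic nonlinearity. When $\hat N'(\lambda-)=0$ they need an extra second moment.
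- Solar and Trofimchuk [16] treat delayed equations with local diffusion. They keep a Hölder condition, but need only the one-sided bound $g'\le g'(0)$.

For order-preserving problems there are other methods, some of which need no Hölder condition or no bound on the Lipschitz constant [3, 7, 8, 17]. They do not apply to non-monotone $g$.

### New results

**Theorem 1.** *Assume (H) and one of the following:*

1. *$\ell=p$;*
2. *$\hat L(m)\le1$ for some $m>0$.*

*Then (1) has at most one semi-wavefront up to translation. A semi-wavefront is $C^1$, is positive near $-\infty$, and satisfies $\varphi'(t)/\varphi(t)\to\lambda$ as $t\to-\infty$.*

*In case 2, if $T$ maps $C(\mathbb R,[0,M])$ into itself for some $M>0$, then a semi-wavefront exists. It is nondecreasing if, in addition, every $g(\cdot,\tau)$ is nondecreasing.*

Thus all the additional hypotheses of [1, Theorems 3 and 4] are unnecessary for uniqueness. The method also covers nonlocal nonlinearities, if they are strictly differentiable at zero.

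**Theorem 2.** *Let $0\le N\le L$ be integrable, with $\int N>1$ and $\hat L(m)\le1$ for some $m>0$. Let $\mathcal C=C(\mathbb R,[0,M])$, and let $F:\mathcal C\to\mathbb R$ satisfy $F(0)=0$ and*

$$|F(u)-F(v)|\le (L*|u-v|)(0).$$

*Suppose that, whenever $u_n,v_n\in\mathcal C$ tend to $0$ locally uniformly,*

$$
F(u_n)-F(v_n)-(N*(u_n-v_n))(0)=o(\|u_n-v_n\|_\infty). \tag{2}
$$

*Then $\varphi(t)=F(\varphi(t+\cdot))$ has at most one semi-wavefront in $\mathcal C$, up to translation.*

The Lipschitz hypotheses in Theorem 1 cannot be improved, even for the original Diekmann–Kaper equation

$$
\varphi=K*g(\varphi),\qquad K\ge0,\quad \textstyle\int K=1. \tag{3}
$$

**Theorem 3.** *(i) Fix $K$ and $1<p\le\ell$, with $p\hat K(x)\le1$ for some $x>0$. Uniqueness holds in (3) for every $\ell$-Lipschitz $g\ge0$ with $g(0)=0$ and $g'(0)=p$ if and only if $\ell\hat K(m)\le1$ for some $m>0$.*

*(ii) For every $\ell>2$ there are a kernel $K$ and an $\ell$-Lipschitz function $g\ge0$ such that:*

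- *$g(u)=2u$ on $[0,1]$, $g$ is nonincreasing on $[1,\infty)$, and $g$ has exactly one positive fixed point $\kappa$;*
- *(3) has two semi-wavefronts that tend to $\kappa$ at $+\infty$ and are not translates of each other.*

Without the assumption on $p\hat K$ in (i) there are no semi-wavefronts at all (Section 4.4). Part (ii) shows that the one-sided condition of [16] does not suffice for general kernels. Non-uniqueness was previously known for other nonlocal equations [8, 15].

**Why a different proof is needed.** The proofs in [1, 6, 9, 12, 16] begin by showing that $\varphi(t)\sim C|t|^ke^{\lambda t}$ at $-\infty$, with $k\in\{0,1\}$. This can fail under the hypotheses of Theorem 1.

In (3), take $g(u)=pu-u/\sqrt{\log(1/u)}$ for small $u$, continued as a constant, so that $\ell=p$. Put $r(u)=pu-g(u)$. For $0<x<\lambda$,

$$(p\hat K(x)-1)\hat\varphi(x)=\hat K(x)\,\widehat{r(\varphi)}(x).$$

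Suppose that $\varphi\sim C|t|^ke^{\lambda t}$ with $k\ge0$, and let $x\uparrow\lambda$. The left side is $O((\lambda-x)^{-k})$, by convexity of $\hat K$. The right side has exact order $(\lambda-x)^{-k-1/2}$, a contradiction.

We therefore rescale the *difference* of two solutions at a weighted maximum and apply a Liouville theorem. Several ingredients have precedents. Weighted maximum principles appear in [9], and rescaled limits of a single profile appear in [7, 13]. Lemma 2 uses the ladder-height decomposition of a random walk [11, Ch. XII]. Random walks were applied to wave uniqueness in [5].

We use two classical theorems.

**Paley–Wiener** [14, Ch. 2, Theorem 4.1]. If $a\in L^1(0,\infty)$ and $1+\hat a(\zeta)\ne0$ for $\operatorname{Re}\zeta\ge0$, then $\delta_0+a$ has a convolution inverse $\delta_0+a_1$ with $a_1\in L^1(0,\infty)$.

**Chernoff** [4, Theorem 3.1]. If $0\le Q\in L^1(\mathbb R)$, then $(\int_{-\infty}^0Q^{*n})^{1/n}\to\inf_{x\ge0}\hat Q(x)$.

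Suppose that $\hat Q(x)\in(1,\infty]$ for all $x\ge0$. Then $Q$ has mass on $(-\infty,0)$, so $\hat Q(x)\to\infty$ as $x\to\infty$. By lower semicontinuity the infimum exceeds $1$. Hence

$$
\hat Q>1\text{ on }[0,\infty)\quad\Longrightarrow\quad \int_{-\infty}^0Q^{*n}>1\ \text{ for some }n. \tag{4}
$$

## 2. Two linear lemmas

In Sections 2 and 3, $0\le N\le L$ are integrable, $\int N>1$, and $\hat L(m)\le1$ for some $m>0$. Both transforms are continuous on $[0,m]$, so we may take $m$ to be the least such number. Then $\lambda$ exists and $\lambda\le m$. If $\hat N(m)=1$, then $N=L$ almost everywhere. Therefore

$$
\text{either}\quad m=\lambda\quad\text{or}\quad\hat N(m)<1. \tag{5}
$$

Let $\eta=\frac12(\int L-1)>0$, and choose $R_0>0$ with $2\int_{R_0}^\infty L\le\eta$. Put

$$
\rho(t)=\max\{1,e^{mt}\},\qquad W(t)=\max\{1,\,2e^{m(t+R_0)}-1\}.
$$

Then $\rho(t+s)\le\rho(t)\rho(s)$ and $\int L(s)\rho(-s)\,ds<\infty$. Also $1\le W\le C_0\rho$, where $C_0=2e^{mR_0}$.

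We have $W(t)\le 2e^{m(t+R_0)}-1+2\cdot\mathbf 1_{\{t<-R_0\}}$. Hence, for $t\ge0$,

$$
L*W(t)\le 2e^{m(t+R_0)}-\int L+\eta=W(t)-\eta. \tag{6}
$$

**Lemma 1.** *If $w\ge0$ is bounded and continuous and $w\le L*w$, then*

$$w(t+s)\le W(s)\sup_{(-\infty,t]}w\qquad\text{for all }t,s\in\mathbb R.$$

*In particular, if $w$ vanishes on a left half-line, then $w\equiv0$.*

*Proof.* We may take $t=0$. Suppose that $S:=\sup(w/W)>\sup_{(-\infty,0]}w$. Since $w/W\to0$ at $+\infty$, the supremum $S$ is attained at some $s>0$. By (6), $SW(s)=w(s)\le S(W(s)-\eta)$, which is impossible. ∎

**Lemma 2.** *There is $\beta\in(0,\lambda)$ with the following property. Let $z$ be continuous, with $|z|\le C\rho$ and $z=N*z$. If $z\ge0$, or if $z(t)=O(e^{\beta t})$ as $t\to-\infty$, then $z(t)=z(0)e^{\lambda t}$.*

*Proof. Step 1: reduction to a one-sided kernel.* Put $\nu_0=\delta_0$ and

$$
\nu_{n+1}=\mathbf 1_{(-\infty,0]}\,(\nu_n*N),\qquad k_{n+1}=\mathbf 1_{(0,\infty)}\,(\nu_n*N),\qquad k=\sum_{n\ge1}k_n .
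$$

Write $\|\cdot\|$ for total mass. Since $\nu_n$ is carried by $(-\infty,0]$ and $N\le L$, (6) gives

$$
(\nu_{n+1}*W)(0)+(k_{n+1}*W)(0)\le(\nu_n*W)(0)-\eta\|\nu_n\|.
$$

Summing and using $W\ge1$, we get $\|k\|+\eta\sum_n\|\nu_n\|\le W(0)$. Thus $k\in L^1$ and $\|\nu_n\|\to0$.

On $[0,m]$ we have $\hat\nu_{n+1}+\hat k_{n+1}=\hat\nu_n\hat N$. Hence $\hat\nu_n\le\hat N^n$, and

$$
\hat\nu_n(x)+\sum_{j\le n}\hat k_j(x)\ge1\quad(0\le x\le\lambda),\qquad\text{with equality at }x=\lambda. \tag{7}
$$

For $0\le x<\lambda$, Hölder's inequality gives

$$\hat\nu_n(x)\le\|\nu_n\|^{1-x/\lambda}\,\hat\nu_n(\lambda)^{x/\lambda}\to0,$$

so $\hat k(x)\ge1$. By continuity $\hat k(\lambda)\ge1$. The equality in (7) now yields $\hat k(\lambda)=1$ and $\hat\nu_n(\lambda)\to0$. So $\hat\nu_n(m)\to0$ in both cases of (5).

By induction, $z=\nu_n*z+\sum_{j\le n}k_j*z$. Moreover $|\nu_n*z(t)|\le C\rho(t)\hat\nu_n(m)\to0$. Therefore $z=k*z$.

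*Step 2: the one-sided equation.* Let $y(t)=e^{-\lambda t}z(t)$ and $P(s)=e^{-\lambda s}k(s)$. Then $P$ is a probability density on $(0,\infty)$, and $y=P*y$. Put $\bar P(s)=\mathbf 1_{\{s>0\}}\int_s^\infty P$. Both $e^{\lambda s}P$ and $e^{\lambda s}\bar P$ are integrable. By Fubini's theorem,

$$
\bar P*y(t_2)-\bar P*y(t_1)=\int_{t_1}^{t_2}(y-P*y)=0 .
$$

So $\bar P*y$ is constant. Choose a constant $c$ such that $y_0=y-c$ satisfies $\bar P*y_0=0$. Then

$$
y_0+(\bar P-P)*y_0=0. \tag{8}
$$

The transform of $\delta_0+\bar P-P$ is

$$\Delta(\zeta)=(1+\zeta)\,\frac{1-\hat P(\zeta)}{\zeta},\qquad \Delta(0)=\int\bar P>0.$$

Since $P$ is a density, $|\hat P(\zeta)|<1$ when $\operatorname{Re}\zeta\ge0$ and $\zeta\ne0$. So $\Delta$ has no zero in $\operatorname{Re}\zeta\ge0$. On $\operatorname{Re}\zeta\ge-\lambda$ it is continuous, and it tends to $1$ as $|\zeta|\to\infty$ by the Riemann–Lebesgue lemma. Hence it has no zero in $\operatorname{Re}\zeta\ge-\varepsilon$ for some $\varepsilon\in(0,\lambda)$. Put $\beta=\lambda-\varepsilon/2$, which does not depend on $z$.

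The function $Y(t)=e^{\varepsilon t}y_0(t)$ is integrable on left half-lines. This is clear if $z=O(e^{\beta t})$. If $z\ge0$, it holds because $\bar P*y$ is constant and $\bar P(0+)=1$, so the integrals of $y$ over unit intervals are bounded.

By (8), $(\delta_0+a)*Y=0$ with $a(s)=e^{\varepsilon s}(\bar P-P)(s)$. The Paley–Wiener theorem gives $Y=0$. Thus $y$ is constant. ∎

## 3. The uniqueness argument

This section applies both to case 2 of Theorem 1 and to Theorem 2. In both settings $0$ is a solution and translates of solutions are solutions. Any two bounded continuous solutions satisfy $|\varphi-\psi|\le L*|\varphi-\psi|$.

For a semi-wavefront $\varphi$, put $\varphi^*(t)=\max_{s\le t}\varphi(s)$. Lemma 1 gives

$$
\varphi^*(t)>0,\qquad \varphi^*(t+s)\le W(s)\varphi^*(t). \tag{9}
$$

Let $\psi$ be a semi-wavefront or $0$. Call the pair $(\varphi,\psi)$ *linearizable* if the following holds. Whenever $a_n,b_n\to-\infty$, $c_n\ne0$, and

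$$
z_n=\frac{u_n-v_n}{c_n},\qquad u_n=\varphi(a_n+\cdot),\qquad v_n=\psi(b_n+\cdot),\qquad |z_n|\le W, \tag{10}
$$

some subsequence of $(z_n)$ converges locally uniformly to a solution of $z=N*z$.

**Lemma 3.** *Suppose that $(\varphi,0)$ is linearizable. Then, as $t\to-\infty$, $\varphi(t)/\varphi^*(t)\to1$ and $\varphi(t+s)/\varphi(t)\to e^{\lambda s}$ locally uniformly in $s$. In particular, $\varphi(t)=o(e^{\beta t})$.*

*Proof.* Let $t_n\to-\infty$, and choose $a_n\le t_n$ with $\varphi(a_n)=\varphi^*(t_n)$. The functions $z_n=\varphi(a_n+\cdot)/\varphi(a_n)$ satisfy $0\le z_n\le W$ and $z_n(0)=1$. Apply linearizability and Lemma 2 to each subsequence. This gives $z_n(s)\to e^{\lambda s}$ locally uniformly.

Since $z_n\le1$ on $[0,t_n-a_n]$, we must have $t_n-a_n\to0$. Both limits follow. The last assertion holds because $\varphi(t-1)/\varphi(t)\to e^{-\lambda}<e^{-\beta}$. ∎

**Lemma 4.** *Let $\varphi,\psi$ be semi-wavefronts such that $(\varphi,0)$, $(\psi,0)$ and $(\varphi,\psi)$ are linearizable. Then $\psi$ is a translate of $\varphi$.*

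*Proof.* Suppose not. For large $n$, let $a_n$ and $b_n$ be the first points at which $\varphi$ and $\psi$ equal $1/n$. By (9), $a_n,b_n\to-\infty$. Put

$$\omega_n=\varphi(a_n+\cdot)-\psi(b_n+\cdot).$$

Then $\omega_n(0)=0$. By Lemma 1, $\omega_n$ is not identically zero on $(-\infty,0]$. By Lemma 3, $e^{-\beta t}|\omega_n(t)|\to0$ as $t\to-\infty$. So this function attains a positive maximum over $(-\infty,0]$ at some point $-d_n<0$.

Put $z_n(t)=\omega_n(t-d_n)/\omega_n(-d_n)$. Then

$$
z_n(0)=1,\qquad z_n(d_n)=0,\qquad |z_n(t)|\le e^{\beta t}\quad(t\le d_n). \tag{11}
$$

Lemma 1 gives $|z_n|\le W$. By linearizability, a subsequence converges locally uniformly to a solution of $z=N*z$. This limit satisfies $z(0)=1$, $|z|\le W$, and $|z(t)|\le e^{\beta t}$ for $t\le0$. Lemma 2 gives $z(t)=e^{\lambda t}$.

Pass to a further subsequence with $d_n\to d\in[0,\infty]$. If $d=0$, then (11) gives $z(0)=0$. If $d>0$, it gives $e^{\lambda t}\le e^{\beta t}$ on $(0,d)$. Both are false. ∎

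**Proof of Theorem 2.** It suffices to show that every pair is linearizable. In the situation (10), let $(t_n)$ be bounded, and put $U_n=u_n(t_n+\cdot)$ and $V_n=v_n(t_n+\cdot)$. These functions tend to $0$ locally uniformly, and $|U_n-V_n|\le C|c_n|\rho$.

Let $\chi:\mathbb R\to[0,1]$ be continuous, compactly supported, and equal to $1$ on $[-R,R]$. Apply (2) to $V_n+\chi(U_n-V_n)$ and $V_n$. Estimate the effect of the cutoff by the Lipschitz bound. This gives

$$
\limsup_{n\to\infty}|z_n-N*z_n|(t_n)\le2C\int_{|s|>R}L(s)\rho(-s)\,ds .
$$

Letting $R\to\infty$ shows that $z_n-N*z_n\to0$ locally uniformly. The functions $N*z_n$ are locally bounded. They are also locally equicontinuous, because translation is continuous in $L^1(\rho(-s)ds)$. The Arzelà–Ascoli theorem and dominated convergence finish the proof. ∎

## 4. Proof of Theorem 1

In Theorem 1, $g(u,\tau)-p(\tau)u$ need not have a small Lipschitz constant near $0$, so (2) can fail. We replace it by a weak convergence argument. In Sections 4.1–4.3 we assume case 2.

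### 4.1. Compactness

Put

$$
\Omega(h)=\int_X\ell(\tau)\int_{\mathbb R}|K(s+h,\tau)-K(s,\tau)|\,\rho(-s)\,ds\,d\mu .
$$

Continuity of translation and dominated convergence give $\Omega(h)\to0$ as $h\to0$. Directly from (1),

$$
|u-v|(t+\cdot)\le C\rho\quad\Longrightarrow\quad |(Tu-Tv)(t+h)-(Tu-Tv)(t)|\le C\,\Omega(h). \tag{12}
$$

So any sequence (10) is locally equicontinuous. We may assume that $z_n\to z$ locally uniformly.

Let $r_\tau(u)=g(u,\tau)-p(\tau)u$. This function is $2\ell(\tau)$-Lipschitz and is $o(u)$ at $0$. Write

$$r_\tau(u_n)-r_\tau(v_n)=B_{n,\tau}\,(u_n-v_n),\qquad |B_{n,\tau}|\le2\ell(\tau).$$

Then

$$
z_n(t)-N*z_n(t)=\int_Xd\mu(\tau)\int_{\mathbb R}K(t-s,\tau)\,z_n(s)\,B_{n,\tau}(s)\,ds .
$$

For almost every $\tau$ with $\ell(\tau)>0$, the functions $K(t-\cdot,\tau)z_n$ converge in $L^1(\mathbb R)$. The inner integral is bounded by $2\ell(\tau)(K(\cdot,\tau)*W)(t)$, which is integrable in $\tau$. Hence $z=N*z$, provided that

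$$
B_{n,\tau}\to0\quad\text{weak-* in }L^\infty(\mathbb R),\ \text{ for each }\tau. \tag{13}
$$

If $\psi=0$, take $B_{n,\tau}=r_\tau(u_n)/u_n$, with value $0$ where $u_n=0$. This tends to $0$ pointwise, so (13) holds. Thus $(\varphi,0)$ is linearizable, and Lemma 3 applies to every semi-wavefront.

### 4.2. Regularity

For $0<a\le1$ put

$$f_a(t)=\varphi(t+a)-\varphi(t),\qquad D_a=\sup_t\frac{|f_a(t)|}{\varphi^*(t)}.$$

By (9), $D_a\le W(1)$ and $|f_a(t+\cdot)|\le C_0D_a\varphi^*(t)\rho$. So (12) gives

$$
|f_a(t+h)-f_a(t)|\le C_0D_a\,\varphi^*(t)\,\Omega(h). \tag{14}
$$

Choose $h_0\in(0,1]$ such that $C_0\Omega\le\frac12$ on $[0,h_0]$. We have

$$
\Big|\int_0^{h_0}f_a(t+h)\,dh\Big|=\Big|\int_{t+h_0}^{t+h_0+a}\varphi-\int_t^{t+a}\varphi\Big|\le aW(2)\varphi^*(t).
$$

Averaging (14) over $h\in[0,h_0]$ therefore gives $D_a\le aW(2)/h_0+D_a/2$. Thus $D_a\le Ca$.

By (14), the quotients $f_a/a$ are bounded and equicontinuous. Every locally uniform limit as $a\to0$ is the distributional derivative of $\varphi$. Hence $\varphi\in C^1$ and $|\varphi'(t+h)-\varphi'(t)|\le C'\varphi^*(t)\Omega(h)$. For $t$ near $-\infty$ it follows that

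$$
\Big|\frac{\varphi'(t)}{\varphi(t)}-\frac{\varphi(t+h)-\varphi(t)}{h\varphi(t)}\Big|\le C'\,\frac{\varphi^*(t)}{\varphi(t)}\,\sup_{[0,h]}\Omega .
$$

Let $t\to-\infty$, using Lemma 3, and then let $h\downarrow0$. We obtain

$$
\varphi'(t)/\varphi(t)\to\lambda\qquad(t\to-\infty). \tag{15}
$$

### 4.3. Linearizing the difference of two semi-wavefronts

Let $\varphi$ and $\psi$ be semi-wavefronts. Fix $\tau$ and write $r=r_\tau$. Choose a Borel version of $r'$ bounded by $2\ell(\tau)$. We may take

$$
B_{n,\tau}(t)=\int_0^1r'(w_{n,\theta}(t))\,d\theta,\qquad w_{n,\theta}=\theta u_n+(1-\theta)v_n .
$$

Fix an interval $[x,y]$ and write $w=w_{n,\theta}$. The quotient $w'/w$ is a convex combination of $u_n'/u_n$ and $v_n'/v_n$. By (15), $w'/w\to\lambda>0$ uniformly in $t\in[x,y]$ and $\theta\in[0,1]$. For large $n$ we may therefore change variables:

$$
\int_x^yr'(w)\frac{w'}{w}\,dt=\int_{w(x)}^{w(y)}\frac{r'(u)}u\,du=\Big[\frac{r(u)}u\Big]_{w(x)}^{w(y)}+\int_{w(x)}^{w(y)}\frac{r(u)}{u^2}\,du .
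$$

The absolute value of the right side is at most

$$
\Big(2+\log\frac{w(y)}{w(x)}\Big)\sup_{0<u\le w(y)}\frac{|r(u)|}u,
$$

which tends to $0$ uniformly in $\theta$. Since $r'$ is bounded and $w'/w\to\lambda$, also $\int_x^yr'(w)\,dt\to0$ uniformly in $\theta$.

Thus $\int_x^yB_{n,\tau}\to0$ for every bounded interval. The functions $B_{n,\tau}$ are uniformly bounded, so (13) follows. Hence $(\varphi,\psi)$ is linearizable, and Lemma 4 proves uniqueness in case 2.

### 4.4. Case 1

We show that, under (H), the existence of a semi-wavefront forces $\hat N(x)\le1$ for some $x>0$. This reduces case 1 to case 2. The statement is essentially [1, Theorem 2]; we include a short proof.

Put

$$
N_j(s)=\mathbf 1_{\{|s|\le j\}}\int_XK(s,\tau)\inf_{0<u\le1/j}\frac{g(u,\tau)}u\,d\mu .
$$

Then $N_j\uparrow N$, and for every bounded continuous $u\ge0$,

$$
Tu\ge N_j*\big(u\,\mathbf 1_{\{u\le1/j\}}\big). \tag{16}
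$$

Suppose that $\hat N>1$ on $[0,\infty)$. By (4) and monotone convergence, there are $n,j$ such that $Q=\mathbf 1_{(-\infty,0)}N_j^{*n}$ has mass greater than $1$. In particular, $N_j$ has mass on $(-\infty,0)$.

First, $\varphi$ does not vanish on a left half-line. Otherwise, translate so that $\inf\{t:\varphi(t)>0\}=0$. Integrating (16) over $(-\infty,0)$ then gives $0\ge\int_{-\infty}^{-\varepsilon}N_j\cdot\int_0^\varepsilon\varphi>0$ for small $\varepsilon>0$.

Next, iterating (16) gives $\varphi\ge Q*\varphi$ on some half-line $(-\infty,t_0]$. The function $\Phi(t)=\int_{t-D}^t\varphi$ satisfies the same inequality there, and $\Phi(-\infty)=0$. For large $D$ there is $a>0$ with $\Phi>a$ on $[t_0,t_0+nj]$. Let $t$ be the largest point below $t_0$ with $\Phi(t)=a$. Since $Q$ is supported in $[-nj,0]$, we get $a\ge Q*\Phi(t)\ge a\int Q>a$, a contradiction.

### 4.5. Existence

Existence under related hypotheses is proved in [13]. Assume case 2 and that $T$ preserves $C(\mathbb R,[0,M])$.

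For $0<\varepsilon<M$, consider the map $u\mapsto\max\{Tu,\ \varepsilon\min(1,e^{mt})\}$. It preserves the closed convex set of continuous $u$ with $0\le u\le\min(M,\varepsilon e^{mt})$. It is continuous for locally uniform convergence, and its image is equicontinuous by (12). The Schauder–Tychonoff theorem gives a fixed point $u_\varepsilon$, and $0\le u_\varepsilon-Tu_\varepsilon\le\varepsilon$.

Fix $j$ with $\int N_j>1$. If $u_\varepsilon\le1/j$ everywhere, then (16) gives

$$\liminf_{t\to+\infty}u_\varepsilon\ge\Big(\int N_j\Big)\liminf_{t\to+\infty}u_\varepsilon.$$

This is impossible, because the lower limit lies in $[\varepsilon,M]$. So, after a translation, $u_\varepsilon(0)=1/j$ and $u_\varepsilon\le1/j$ on $(-\infty,0]$.

By (12), along a sequence $\varepsilon\to0$ these translates converge locally uniformly to a solution $\varphi$ with the same two properties. Integrating (16) over $[a,-j]$, as in [1, Theorem 1], gives

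$$\int_a^{-j}\varphi\ge\Big(\int N_j\Big)\Big(\int_a^{-j}\varphi-1\Big).$$

Hence $\varphi$ is integrable at $-\infty$. It is uniformly continuous by (12), so $\varphi(-\infty)=0$.

If every $g(\cdot,\tau)$ is nondecreasing, the whole construction can be carried out among nondecreasing functions. This completes the proof of Theorem 1. ∎

## 5. Sharpness: proof of Theorem 3

Suppose that $p>1$ and $p\hat K(x)\le1$ for some $x>0$. Theorem 1 provides a nondecreasing $\varphi_0\in C^1$ with

$$
\varphi_0=pK*\min(\varphi_0,1),\qquad\varphi_0(-\infty)=0,\qquad\varphi_0(+\infty)=p. \tag{17}
$$

### Part (i)

Sufficiency is Theorem 1. Suppose that $\ell\hat K>1$ on $[0,\infty)$, and put

$$
g(u)=\min\{\,p\min(u,1)+\ell(u-p)_+,\ p^2\,\}.
$$

This function is nondecreasing and $\ell$-Lipschitz, and $g'(0)=p$. The operator $Tu=K*g(u)$ preserves order and monotonicity, and $T\varphi_0=\varphi_0$. Since $g(u)\le p\min(u,p)$, we also have $T(p\varphi_0)\le p\varphi_0$.

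By (4), choose $n$ with $\ell^n\int_{-\infty}^0K^{*n}>1$. Choose $\varepsilon>0$ with $p+\varepsilon\ell^n<p^2$, and let $H=\mathbf 1_{[0,\infty)}$. Then

$$
T^n(p+\varepsilon H)(0)=p+\varepsilon\ell^n\int_{-\infty}^0K^{*n}>p+\varepsilon .
$$

Replace $\varphi_0$ by $\varphi_0(\cdot+R)$ and put $u=\varphi_0+\varepsilon H$. For large $R$ we have $u\le p\varphi_0$ and, by dominated convergence, $T^nu(0)>p+\varepsilon$. Since $T^nu$ is nondecreasing and $T^nu\ge\varphi_0$, it follows that $T^nu\ge u$.

The iterates $T^k(p\varphi_0)$ therefore decrease to a solution $\varphi_1$ with $u\le\varphi_1\le p\varphi_0$. It is continuous because $K\in L^1$, so it is a semi-wavefront. It is not a translate of $\varphi_0$, because $\sup\varphi_1>p$. ∎

### Part (ii)

We may assume that $2<\ell\le3$. We construct one wave explicitly and show that it is not the minimizer of a certain energy. The minimizer gives the second wave.

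**The kernel.** Choose an even continuous $A\ge0$, supported in $[-1,1]$ and concentrated near $\pm1$, such that

$$
q:=\int A<\frac12,\qquad\int A(s)\cos\pi s\,ds<-\frac1\ell .
$$

In particular $q>1/\ell$. For large $R$, the function $\xi(t)=\mathbf 1_{[-R,R]}(t)\cos\pi t$ satisfies

$$
\ell^{-1}\|\xi\|_2^2+\langle A*\xi,\xi\rangle<0. \tag{18}
$$

Put $b=2R+4$, and fix $x>0$ with $\hat A(x)<\frac12$. Take $D$ so large that $\hat A(x)+e^{-xD}\le\frac12$ and $e^{5b/D}<\frac43$. In particular $D>5b$. Define

$$
K(s)=A(s)+(1-q)D^{-1}e^{1-s/D}\,\mathbf 1_{\{s>D\}} .
$$

Then $\int K=1$ and $2\hat K(x)\le1$. Let $\varphi_0$ solve (17) with $p=2$ and $\varphi_0(0)=1$. From $2-\varphi_0=2K*(1-\varphi_0)_+$ we get

$$\varphi_0(t)=2-Ce^{-t/D}\qquad(t\ge D),\qquad C>0.$$

**The nonlinearity.** Let $\Lambda=[2D,2D+5b]$ and $I=[t_0,t_1]=[2D+2b,2D+3b]$. Put

$$
q_D=\int A(s)e^{s/D}ds\ge q,\qquad\theta=\frac{\ell}{1+\ell q_D}<\frac32,\qquad w_0(t)=\theta\int_{-\infty}^t\mathbf 1_I\,\varphi_0',\qquad\varepsilon=w_0(t_1).
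$$

Then $\varepsilon\le\frac32b\max_\Lambda\varphi_0'<2b\min_\Lambda\varphi_0'$. Consequently

$$
\varphi_0(2D-1)>1+\varepsilon,\qquad\varphi_0(2D)<\varphi_0(t_0)-\varepsilon,\qquad\varphi_0(2D+5b)>\varphi_0(t_1)+\varepsilon. \tag{19}
$$

Call a measurable $w:\mathbb R\to[0,\varepsilon]$ *admissible* if $w=0$ to the left of $\Lambda$ and $w=\varepsilon$ to the right of $\Lambda$. For such $w$, put $\varphi_w=\varphi_0-K*w$. Then:

- $\varphi_0-\varepsilon\le\varphi_w\le\varphi_0$, and $\varphi_w(+\infty)=2-\varepsilon$;
- $\varphi_w=\varphi_0$ on $(-\infty,2D-1]$;
- $\varphi_w=\varphi_0-A*w$ on $\Lambda$.

Let $\varphi_1=\varphi_{w_0}$. On $\Lambda$,

$$
\varphi_1'=\varphi_0'-\theta A*(\mathbf 1_I\varphi_0')\ge(1-\theta q_D)\varphi_0'=\frac{\theta}{\ell}\varphi_0'>0 ,
$$

and the first inequality is an equality on $I'=[t_0+1,t_1-1]$.

Put $y_i=\varphi_1(t_i)$. Define $\sigma$ by $\sigma(\varphi_1(t))=w_0(t)$ for $t\in I$, with $\sigma=0$ below $y_0$ and $\sigma=\varepsilon$ above $y_1$. Then $\sigma$ is $\ell$-Lipschitz and strictly increasing on $[y_0,y_1]$. It has slope exactly $\ell$ on $\varphi_1(I')$.

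By (19), $1<y_0<y_1<2-\varepsilon$. So

$$g(u)=2\min(u,1)-\sigma(u)$$

has the required shape, with $\kappa=2-\varepsilon$.

For admissible $w$, (19) gives $\min(\varphi_w,1)=\min(\varphi_0,1)$ on $\mathbb R$, and $\sigma(\varphi_w)=w$ outside $\Lambda$. Hence $K*g(\varphi_w)=\varphi_0-K*\sigma(\varphi_w)$. Thus $\varphi_w$ solves (3) whenever

$$
\sigma(\varphi_w)=w\quad\text{a.e. on }\Lambda. \tag{20}
$$

This holds for $w_0$, because $\varphi_1$ is increasing on $\Lambda$.

**The second wave.** Let $S$ be a primitive on $[0,\varepsilon]$ of the inverse of $\sigma|_{[y_0,y_1]}$. It is convex and $C^1$. For admissible $w$ put

$$
\mathcal E(w)=\int_\Lambda\big(S(w)-\varphi_1w\big)+\tfrac12\langle A*(w-w_0),\,w-w_0\rangle .
$$

The admissible functions form a weakly compact convex subset of $L^2(\Lambda)$. The first term of $\mathcal E$ is convex and continuous. The second is weakly continuous on this set, because convolution with $A$ is compact on $L^2(\Lambda)$. So $\mathcal E$ has a minimizer $w_*$.

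Since $A$ is even, the gradient of $\mathcal E$ is $S'(w)-\varphi_w$. At almost every point of $\Lambda$, one of the following therefore holds:

- $S'(w_*)=\varphi_{w_*}$;
- $w_*=0$ and $\varphi_{w_*}<y_0$;
- $w_*=\varepsilon$ and $\varphi_{w_*}>y_1$.

Each case gives (20), so $\varphi_2=\varphi_{w_*}$ solves (3).

Translate $\xi$ so that its support lies in the interior of $I'$. On $I'$ we have $S'(w_0)=\varphi_1$, and on $w_0(I')$ we have $S''=1/\ell$. For small $h\ne0$, the function $w_0+h\xi$ is admissible, and (18) gives

$$
\mathcal E(w_0+h\xi)-\mathcal E(w_0)=\tfrac12h^2\big(\ell^{-1}\|\xi\|_2^2+\langle A*\xi,\xi\rangle\big)<0 .
$$

Thus $w_*\ne w_0$, and $\varphi_2\ne\varphi_1$ by (20).

Both waves tend to $\kappa$ at $+\infty$. Both equal $\varphi_0$ near $-\infty$, where $\varphi_0$ is strictly increasing by (15). Hence they are not translates of each other. ∎

## 6. Applications

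Let $a\ge0$, $(a,c)\ne(0,0)$ and $b>0$. The operator $b+c\,\partial_t-a\,\partial_t^2$ has an integrable Green function $E\ge0$. It satisfies $\hat E(x)=(b+cx-ax^2)^{-1}$ whenever the denominator is positive.

**Corollary 4.** *Consider*

$$
a\varphi''-c\varphi'+f(\varphi)+\sum_{i=1}^nJ_i*g_i(\varphi)=0,
$$

*where the $J_i$ are finite nonnegative Borel measures. Let $f$ be locally Lipschitz with $f'\le\gamma$ a.e., and let $g_i\ge0$ be $\ell_i$-Lipschitz. Assume that $f$ and the $g_i$ vanish at $0$ and are differentiable there, and that $f'(0)+\sum g_i'(0)J_i(\mathbb R)>0$. There is at most one semi-wavefront, up to translation, if either*

1. *$\gamma=f'(0)$ and $\ell_i=g_i'(0)$ for all $i$; or*
2. *$am^2-cm+\gamma+\sum\ell_i\hat J_i(m)\le0$ for some $m>0$.*

*Proof.* We use the reduction in [1, Section 6]. Let two semi-wavefronts be bounded by $M$. Take $b>|\gamma|$ larger than the Lipschitz constant of $f$ on $[0,M]$. Put $g_0(u)=bu+f(u)$ on $[0,M]$, continued as a constant. Then $g_0\ge0$ is $(b+\gamma)$-Lipschitz.

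Both profiles solve $\varphi=E*g_0(\varphi)+\sum(E*J_i)*g_i(\varphi)$. This equation satisfies (H), with $L=(b+\gamma)E+\sum\ell_iE*J_i$. The two alternatives give the two cases of Theorem 1. ∎

This contains Theorems 5–8 of [1], on nonlocal, lattice and delayed equations. It removes their Hölder conditions and includes the endpoint speeds that they exclude.

**Corollary 5.** *Let $J,J_1\ge0$ be integrable, let $k\ge0$ and $\int J>d$, and suppose that $MJ_1\le2J$. Let $c\ne0$ satisfy $\hat J(m)-d\le cm$ for some $m>0$. Then*

$$
c\varphi'=J*\varphi-d\varphi-k\varphi^2-\varphi\,(J_1*\varphi)
$$

*has at most one semi-wavefront with values in $[0,M]$, up to translation.*

*Proof.* Take $a=0$ and $b>|d|+2kM+M\int J_1$. The equation becomes $\varphi=E*G\varphi$, where

$$Gu=J*u+(b-d)u-ku^2-u\,(J_1*u).$$

For $u,v\in\mathcal C$ and $\omega=u-v$,

$$
(Gu-Gv)(t)=\int\big(J(s)-u(t)J_1(s)\big)\omega(t-s)\,ds+\big(b-d-k(u+v)-J_1*v\big)(t)\,\omega(t).
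$$

Hence $F(u)=(E*Gu)(0)$ satisfies the Lipschitz bound of Theorem 2 with $L=N=E*J+(b-d)E$. Condition (2) follows by dominated convergence. Finally, $\int N>1$ and $\hat N(m)\le1$, so Theorem 2 applies. ∎

With $M$ equal to the positive equilibrium, this extends the uniqueness statement of [12, Theorem 1.3]. That theorem assumes monotone profiles, $MJ_1\le J$, boundedness and nondegeneracy of the kernels, a first moment, and the extra second moment mentioned in Section 1.
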